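\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ra{\rightarrow}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bD{{\mathbb D}}
\def\Cp{{\mathbb C}_p}
\def\OCp{{\mathbb C}_p^{\circ}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\fg{{\mathfrak g}}
\def\Af{{\mathbb A}_f^p}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Hecke quotients of Shimura varieties in $\delta$-geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Hecke invariant arithmetic differential equations on the de Rham frame bundle of a Shimura variety of Hodge type with hyperspecial level. They are exactly the $\delta$-functions of the matrix of the crystalline Frobenius. It follows that the dimensions of the spaces of Hecke covariant $\delta$-modular forms are tensor product multiplicities. This answers questions of Buium and Vasiu. All these forms extend continuously to ${\mathbb C}_p$-points.
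\end{abstract}
\maketitle

\section{Introduction}

In Buium's theory of arithmetic differential equations \cite{char,book} the regular functions on a smooth scheme over $R=W(\overline{\mathbb F}_p)$ are supplemented by \emph{$\delta$-functions}, which depend on the coordinates and on finitely many of their iterated Fermat quotients. A main purpose of this enlargement is to construct quotients that collapse in algebraic geometry. The basic example is the quotient of a Shimura variety by its prime-to-$p$ Hecke correspondences. Its coordinates are the \emph{Hecke covariant $\delta$-modular forms}.

For modular curves and Shimura curves these forms are described in \cite{difmod,Barcau} and \cite[Ch.~8]{book}. Barcau and Buium \cite{siegel} constructed examples on the Siegel modular variety ${\mathcal A}_g$. Buium and Miller \cite{BM} showed that the known examples can be evaluated at arbitrarily ramified points. Buium and Vasiu \cite{BV} determined, up to torsion, the ring of covariant forms on the \emph{ordinary locus} of ${\mathcal A}_g$. For the ring ${\mathbb I}_g$ of forms on the whole of ${\mathcal A}_g$ they found the asymptotic growth of the transcendence degree. Their open problems \cite[\S1.4]{BV} include (a) finding generators and relations for ${\mathbb I}_g$, (c) computing the ranks of its pieces of given order and weight, and (f) developing the theory for more general Shimura varieties.

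The aim of this paper is to compute the Hecke quotient for every Shimura variety $X$ of Hodge type with hyperspecial level at an odd prime $p$. Let $G$ be its group and let $B\ra X$ be the bundle of frames of the de Rham cohomology. Writing the divided crystalline Frobenius in a frame gives a map
$$u:B(R)\ra G(R).$$
We prove that \emph{$u$ is the categorical quotient of $B$ by the Hecke correspondences}. In particular the invariant $\delta$-functions of order $r$ on $B$ are the $\delta$-functions of order $r-1$ on $G$. This holds integrally and with no condition on weights. As a consequence, invariant forms of algebraic weight are the classical invariants of $G$ on a product of flag varieties. This addresses (f) for Hodge type, settles (c) for ${\mathbb I}_g$, and gives for (a) an explicit spanning family and all relations after inverting $p$. We also obtain the extension to $\Cp$ of the Siegel forms that was expected in \cite{BM}, and the non-ordinary zeros asked for there.

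Here is the idea. The map $u$ induces a smooth map of jet spaces whose relative dimension is $\dim G$. At a \emph{basic} point the self-isogenies form an inner form of $G$, and they move jets in all the vertical directions. So an invariant $\delta$-function is locally constant on the fibers. Over \emph{$\mu$-ordinary} points the components of the fibers are controlled by Igusa varieties, and the Hecke correspondences permute them transitively. So the function descends.

The use of self-isogenies to study Hecke invariant objects is familiar from Chai's work \cite{Chai}, and it appears at ordinary points in \cite{book,BV}. The vertical derivatives generalize the $\delta$-Serre operators of \cite{Barcau}. The smoothness of $u$ is a jet space counterpart of the smoothness of the maps to $G$-zips and to local shtukas in \cite{Zhang,XZ}. The results on Shimura varieties that we rely on are stated in Section \ref{inputs}.

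\section{Main concepts and results}

\subsection{Basic rings and $\delta$-maps}
Fix an odd prime $p$. Let $k=\overline{\mathbb F}_p$, $R=W(k)$ and $K=R[1/p]$. Let $\phi$ be the Frobenius automorphism of $R$ and $\delta a=(\phi(a)-a^p)/p$. Formal schemes are $p$-adic, a hat denotes $p$-adic completion, and smooth (formal) schemes are quasi-compact and separated over $R$.

A smooth scheme $V$ has jet spaces $J^r(V)$ \cite{char}. These are smooth formal schemes. If $V$ is affine with \'etale coordinates $t$, then
$$\cO(J^r(V))=\cO(V)[\delta t,\dots,\delta^rt]^{\widehat{\ }}.$$
The jet map $j^r:V(R)\ra J^r(V)(R)$ induces a bijection $V(R/p^{r+1})\ra J^r(V)(k)$.

\begin{definition}
Let $V,W$ be smooth schemes. A \emph{$\delta$-map of order $\leq r$} is a map $V(R)\ra W(R)$ obtained by composing $j^r$ with a morphism $J^r(V)\ra\widehat W$. For $W={\mathbb A}^1$ these are the \emph{$\delta$-functions}; they form the ring $\cO^r(V)=\cO(J^r(V))$.
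\end{definition}

The morphism is determined by the map (Lemma \ref{identity}), and we identify the two. It prolongs to morphisms $J^{r+s}(V)\ra J^s(W)$ that commute with $\phi$.

\subsection{Frames on Shimura varieties}
Fix a Shimura datum of Hodge type whose group $G$ has a reductive model over $\bZ_p$. Fix an embedding of the reflex field in $K$ and a sufficiently small level $U\subset G(\Af)$. Let $X$ be the base change to $R$ of the integral canonical model of level $G(\bZ_p)U$ \cite{Ki10}. A Hodge embedding gives an abelian scheme $A\ra X$, a $\bZ_p$-lattice $\Lambda$ with tensors whose stabilizer is $G$, and corresponding tensors on $H=H^1_{\rm dR}(A/X)$.

Choose a maximal torus $T$ and a Borel subgroup containing it, both over $\bZ_p$. Let $\mu:{\mathbb G}_m\ra T_R$ be the dominant cocharacter that gives the type of the Hodge filtration. It has weights $0,1$ on $\Lambda_R$. Let $\Lambda^1$ be the weight one part and $P\subset G_R$ its stabilizer. The Lie algebra of $G_R$ is graded by $\mu$ as $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and ${\rm Lie}\,P=\fg_0\oplus\fg_1$.

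A \emph{frame} is an isomorphism $e:\Lambda\otimes\cO\ra H$ that preserves the tensors and carries $\Lambda^1$ to $\Fil^1H$. Frames form a right $P$-torsor $B\ra X$. The group $G(\Af)$ acts on the tower $B_\infty$ obtained by shrinking $U$: it transports frames along prime-to-$p$ quasi-isogenies. Two points of $B(R)$ are \emph{Hecke equivalent} if they have lifts to $B_\infty(R)$ in one orbit. A map on $B(R)$ is \emph{Hecke invariant} if it is constant on equivalence classes.

For $e\in B(R)$, the crystalline Frobenius $\Phi$ takes the form $b(e)\phi$ in the frame $e$, with $b(e)\in G(K)$. Set
$$\beta=\phi(\mu(p)),\qquad u(e)=b(e)\beta^{-1},\qquad b_i=b\,\phi(b)\cdots\phi^{i-1}(b),\qquad b_0=1.$$

\begin{theorem}\label{main}
Let $r\geq1$.

1) The map $u:B(R)\ra G(R)$ is a surjective, Hecke invariant $\delta$-map of order $\leq 1$. Its prolongation $J^r(B)\ra J^{r-1}(G)$ is smooth and surjective.

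2) Let $W$ be a smooth scheme and $f:B(R)\ra W(R)$ a Hecke invariant $\delta$-map of order $\leq r$. Then $f=\overline f\circ u$ for a unique $\delta$-map $\overline f:G(R)\ra W(R)$ of order $\leq r-1$. In particular
$$\cO^r(B)^{\rm Hecke}\simeq\cO^{r-1}(G).$$
\end{theorem}

Thus the quotient depends only on $(G_{\bZ_p},\mu)$, and not on the global Shimura datum.

\subsection{$\delta$-modular forms}
Let $P_i=\phi^i(P)_K$. A \emph{weight} of order $r$ is an algebraic representation $\rho$ of $P_0\times\dots\times P_r$ on a finite dimensional $K$-vector space $E$. It defines an equivariant vector bundle ${\mathcal E}_\rho$ on $\prod_iG_K/P_i$. The sections of this bundle are the regular maps $F:G_K^{r+1}\ra E$ with $F(yq)=\rho(q)^{-1}F(y)$.

\begin{definition}
A \emph{$\delta$-modular form of weight $\rho$} is an $f\in\cO^r(B)\otimes_RE$ such that
$$f(eq)=\rho(q,\phi(q),\dots,\phi^r(q))^{-1}f(e),\qquad q\in P(R).$$
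We write $I^r(\rho)$ for the $K$-vector space of Hecke invariant forms of weight $\rho$.
\end{definition}

\begin{theorem}\label{weights}
For $r\geq1$, the rule $F\mapsto F(1,b_1,\dots,b_r)$ is an isomorphism
$$H^0\Big(\prod_{i=0}^rG_K/P_i,\ {\mathcal E}_\rho\Big)^G\simeq I^r(\rho).$$
\end{theorem}

For irreducible $\rho$, the Borel--Weil theorem shows that $I^r(\rho)$ is either zero or the space of invariants in a tensor product of $r+1$ irreducible representations of $G$.

\subsection{The Siegel case}
Let $G=GSp_{2g}$, so that $X$ parameterizes principally polarized abelian schemes $(A,\theta)$ with level structure. Let
$$w=-\sum_{i=0}^rn_i\phi^i\in\bZ[\phi],\qquad n=\sum n_i,\qquad gn\ \text{even},\qquad r\geq 1.$$
Consider $\delta$-functions $f(A,\theta,\omega)$ of order $\leq r$ on the bundle of bases $\omega$ of $1$-forms. The $R$-module $I^r_g(w)$ of \emph{Hecke covariant} forms of weight $w$ consists of those that satisfy
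\begin{align*}
f(A,\theta,\lambda\omega)&=\textstyle\prod_i\phi^i(\det\lambda)^{n_i}\cdot f(A,\theta,\omega),\qquad\lambda\in GL_g(R),\\
f(A_1,\theta_1,v^*\omega)&=c^{gn/2}f(A_2,\theta_2,\omega)
\end{align*}
for all isogenies $v:A_1\ra A_2$ of degree prime to $p$ with $v^*\theta_2=c\,\theta_1$. Level structures are ignored in this condition. Up to conventions on weights, these modules are the pieces of the ring ${\mathbb I}_g$ of \cite{BV}.

Consider the $g\times g$ matrices
$$f^{ij}=\langle\Phi^i\omega,\Phi^j\omega^\top\rangle_\theta,\qquad (f^{ij})^\top=-f^{ji},\qquad f^{ii}=0.$$
Up to constants they are the crystalline forms of \cite{siegel}. Let $LG$ be the Lagrangian Grassmannian and $V_m=H^0(LG,\cO(m))$. For $m\geq0$ this is the irreducible representation of $Sp_{2g}$ whose highest weight is $m$ times the last fundamental weight. For $m<0$ it is zero.

\begin{theorem}\label{Siegel}
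1) $I^r_g(w)\otimes K\simeq(V_{n_0}\otimes\dots\otimes V_{n_r})^{Sp_{2g}}$.

2) Suppose all $n_i\geq0$, and let $i_1,\dots,i_n$ list each $i$ exactly $n_i$ times. Then $I^r_g(w)\otimes K$ is spanned by the Pfaffians
$$\Pf\big(x_{ab}f^{i_ai_b}\big)_{1\leq a,b\leq n},$$
where $(x_{ab})$ runs over the symmetric matrices over $K$. A polynomial in the entries of the $f^{ij}$ vanishes identically if and only if it vanishes on all skew matrices of size $(r+1)g$ and rank $\leq2g$ with zero diagonal $g\times g$ blocks.

3) The $K$-algebra $\bigoplus_wI^r_g(w)\otimes K$ is finitely generated and factorial. For $r\geq3$ its Krull dimension is
$$(r+1)\Big(\frac{g(g+1)}2+1\Big)-g(2g+1).$$
\end{theorem}

We can also say which points these forms separate. A point $Q\in X(R)$ gives Lagrangians $L_i(Q)=\Phi^i(\Fil^1)$ in $H^1_{\rm dR}(A_Q)\otimes K$. Call $Q$ \emph{$\delta$-stable} if for some $r$ the tuple $(L_0,\dots,L_r)$ is stable for $\cO(1,\dots,1)$, in the sense of geometric invariant theory, and has stabilizer $\{\pm1\}$ in $Sp_{2g}$.

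\begin{theorem}\label{separation}
The $\delta$-stable points contain a dense open subset of $X(R)$ in the $p$-adic topology. For $Q,Q'\in X(R)$ with $Q$ $\delta$-stable, the following are equivalent.

1) The same Hecke covariant forms, of all orders and weights, vanish at $Q$ and $Q'$.

2) There is a quasi-isogeny $A_Q[p^\infty]\ra A_{Q'}[p^\infty]$ over $R$ that respects the polarizations up to $\bQ_p^\times$.
\end{theorem}

\subsection{Ramified solutions}
We recall the terminology of \cite{BM}. Extend $\phi$ to the algebraic closure $K^{\rm alg}$, and by continuity to $\Cp$, whose valuation ring is $\OCp$. Let $\pi$ be a uniformizer of a finite $\phi$-stable extension of $K$, of degree $e_\pi$. The \emph{$\delta_\pi$-functions} on $V(R[\pi])$ are defined like $\delta$-functions, using $\delta_\pi a=(\phi(a)-a^p)/\pi$.

A $\delta$-function $f$ is \emph{totally $\delta$-overconvergent} if for every $\pi$ some $p^\nu f$ extends to a $\delta_\pi$-function of the same order. It is \emph{tempered} if one can take $\nu=O(1+\log e_\pi)$. The extensions are unique, and they define a $K^{\rm alg}$-valued function on the integral $K^{\rm alg}$-points of $V$. A continuous extension of this function to $V(\OCp)$ is a \emph{$\delta^{\Cp}$-function}.

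\begin{theorem}\label{Cp}
1) Up to a power of $p$, the components of every form in $I^r(\rho)$ are tempered, totally $\delta$-overconvergent, and extend to $\delta^{\Cp}$-functions on all of $B(\OCp)$. The same holds for the entries of the $f^{ij}$ and for the forms in $I^r_g(w)$.

2) In the Siegel case, $f^{01}$ vanishes at an $\OCp$-point with reduction $x$ if and only if the Hodge filtration in $H^1_{\rm crys}(A_x/R)\otimes\Cp$ is stable under $\Phi\otimes\phi$. If $g=1$, every supersingular disc contains uncountably many zeros over $K^{\rm alg}$, and none over $R$.
\end{theorem}

For $g=1$ the form $f^{01}$ is a non-zero multiple of the form $f^1$ of \cite{BM}.

\subsection{Structure of the paper}
Section 3 contains three lemmas on jet spaces. Section 4 proves assertion 1 of Theorem \ref{main}, and Section 5 proves assertion 2. Section 6 treats $\delta$-modular forms and Section 7 treats ramified solutions.

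\section{Preliminaries on jet spaces}

The change of variables $(t,\delta t,\dots,\delta^rt)\mapsto(t,\phi t,\dots,\phi^rt)$ is a triangular polynomial automorphism over $K$. So near any point a $\delta$-function is a convergent power series in $t,\phi t,\dots,\phi^rt$. The first lemma is the usual analytic continuation principle.

\begin{lemma}\label{identity}
1) Let $F$ be a power series over $K$ that converges near $0$. If $F(a,\phi a,\dots,\phi^ra)=0$ for all small $a\in R^d$, then $F=0$.

2) Let $Y'$ be a closed formal subscheme of a connected smooth formal scheme $Y$. If $Y'$ contains all $R$-points with a given reduction, then $Y'=Y$. The same holds if $Y$ is a component of $J^r(V)$ and $Y'$ contains $j^r(a)$ for all $a$ in a $p$-adic ball.
\end{lemma}

\begin{proof}
1) Replacing $a$ by $\epsilon a$ with $\epsilon\in\bZ_p$, we may assume that $F$ is a homogeneous polynomial. It then vanishes at the given tuples for all $a\in R^d$. If $F\neq0$, rewrite it as a polynomial in $a,\delta a,\dots,\delta^ra$ and scale it to be integral and non-zero mod $p$. This contradicts the surjectivity of $R^d\ra J^r({\mathbb A}^d)(k)$.

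2) In both cases the local equations of $Y'$ have zero Taylor series at some $R$-point; in the second case use 1). Since $Y_k$ is integral, Taylor expansion and restriction to non-empty open sets are injective.
\end{proof}

For a $1$-form $\alpha$ on $V$ and $i\leq r$, put $\alpha^{(i)}=p^{-i}\phi^{i*}\alpha$, a form on $J^r(V)$. The next lemma goes back to \cite{BoB}.

\begin{lemma}\label{forms}
If $\alpha_1,\dots,\alpha_d$ is a basis of $\Omega^1_V$, then the $\alpha_m^{(i)}$ with $0\leq i\leq r$ form a basis of $\Omega^1_{J^r(V)}$.
\end{lemma}

\begin{proof}
It suffices to treat the basis $dt$ given by \'etale coordinates. We have
$$p^{-1}\phi^*d(\delta^jt)=d(\delta^{j+1}t)+(\delta^jt)^{p-1}d(\delta^jt).$$
By induction $(dt)^{(i)}$ is $d(\delta^it)$ plus an integral combination of the $d(\delta^jt)$ with $j<i$.
\end{proof}

\begin{lemma}\label{descent}
Let $h:Y\ra Z$ be a smooth surjective morphism of smooth formal schemes, and let $f:Y\ra\widehat W$ be a morphism. Let $\Sigma\subset Z(k)$ be Zariski dense. Suppose $f$ is constant on the $R$-points of $h^{-1}(z)$ whenever $z\in Z(R)$ reduces into $\Sigma$. Then $f$ factors uniquely through $h$.
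\end{lemma}

\begin{proof}
The formal scheme $Y\times_ZY$ is smooth. Each of its connected components has open image in $Z$, so it has a $k$-point over $\Sigma$. All $R$-points with this reduction lie in the equalizer of $f\circ{\rm pr}_1$ and $f\circ{\rm pr}_2$. By Lemma \ref{identity} the two morphisms are equal. Now apply faithfully flat descent modulo each power of $p$.
\end{proof}

\section{The Frobenius matrix}

\subsection{Results on Shimura varieties}\label{inputs}
For $x\in X(k)$ put $\bD_x=H^1_{\rm crys}(A_x/R)$. We use the following known facts.

\smallskip
(S1) \emph{Tensors and the connection} (\cite[\S\S1.5, 2.3]{Ki10}, \cite[\S1.3]{Ki17}, \cite{Lov}). The tensors on $H$ are horizontal for the Gauss--Manin connection $\nabla$. They induce Frobenius invariant tensors on each $\bD_x$, and the Hecke action respects them. Write $\nabla e=e\alpha$ for the universal frame, with $\alpha\in\fg\otimes\Omega^1_B$. Then the components of $\alpha$ form a basis of $\Omega^1_B$. This last statement is the Kodaira--Spencer isomorphism.

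\smallskip
(S2) \emph{Non-emptiness.} All Newton strata allowed by $\mu$ are non-empty \cite[Thm.~1]{KMS}. By \cite[Prop.~1.4.4]{Ki17} it follows that for every $b\in G(R)\beta G(R)$ there are $x\in X(k)$ and a tensor preserving isomorphism $(\Lambda_R,b\phi)\simeq(\bD_x,\Phi)$. The $\mu$-ordinary stratum is open \cite{RR}.

\smallskip
(S3) \emph{Basic points} (\cite[Prop.~2.1.3, Cor.~2.3.2]{Ki17}, \cite[Thm.~A]{HP}). Let $x$ be a basic $k$-point of the tower, with Frobenius $b\phi$. The group $I$ of tensor preserving self-quasi-isogenies of $A_x$ is an inner form of $G$ over $\bQ$, and
$$I(\bQ_p)=J_b:=\{\gamma\in G(K);\ \gamma b=b\phi(\gamma)\}.$$
The Lie algebra of $J_b$ spans $\fg_K$ over $K$. Each element of $I(\bQ)$ that preserves $\bD_x$ is induced by an element of $G(\Af)$ fixing $x$. The closure of $I(\bQ)$ in $I(\bQ_p)$ is open \cite[\S7.3]{PR}.

\smallskip
(S4) \emph{Igusa varieties.} Let $b\in G(R)\beta G(R)$ be $\mu$-ordinary. The perfect Igusa variety $\Ig^b\ra X_k$ parameterizes tensor preserving isomorphisms of $A[p^\infty]$ with the $p$-divisible group attached to $(\Lambda_R,b\phi)$. \emph{Every Hecke invariant locally constant function on $\Ig^b$ is constant.}

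Indeed, $\mu$ is non-trivial in every $\bQ$-simple factor of $G^{\rm ad}$, so $b$ is non-basic in every such factor. By Kret and Shin \cite[Thm.~A and \S6]{KS}, the $G(\Af)$-module $H^0$ of the tower of these Igusa varieties is $\bigoplus\chi^{\infty,p}$. Here $\chi$ runs over the automorphic characters of $G$ that are trivial on the preimage in $G({\mathbb R})$ of $G^{\rm ad}({\mathbb R})^0$. As noted in \cite[\S1.3]{KS}, $G(\bQ)$ is dense in $G(\bQ_p)\times G({\mathbb R})$, so $\chi^{\infty,p}$ is trivial only for $\chi=1$.

\subsection{Parallel transport}
We write $G(p^nS)$ for the kernel of $G(S)\ra G(S/p^n)$, and similarly for other groups. Let $S$ be a $p$-adically complete flat $R$-algebra and $e_0\in\widehat B(S)$. If $e\equiv e_0$ mod $p$, the connection identifies the fibers of $H$ at $e$ and at $e_0$. So we can write $e=e_0\,\tau(e)$ with $\tau(e)\in G(pS)$.

\begin{lemma}\label{transport}
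The map $\tau$ is a bijection from $\{e;\ e\equiv e_0\bmod p\}$ onto $G(pS)$. Locally $\tau$ and its inverse are given by restricted power series. Both preserve congruences modulo every $p^n$, and $\tau^{-1}d\tau=\alpha$.
\end{lemma}

\begin{proof}
The question is local on $S/p$. Choose \'etale coordinates $t$ on $B$ and write $t(e)=t(e_0)+pz$. Then $\tau$ is the Taylor solution of $d\tau=\tau\alpha$ with $\tau(e_0)=1$. Its coefficient of $z^m$ is an integral matrix times $p^{|m|}/m!$. As $p$ is odd, these numbers tend to $0$ and are divisible by $p^2$ when $|m|\geq2$. Hence $\tau\equiv1+p\alpha(z)$ mod $p^2$.

Take \'etale coordinates on $G$ vanishing at $1$, and divide them by $p$. In these coordinates $\tau$ is a restricted power series in $z$. By (S1) its reduction mod $p$ is an invertible linear map. So it has an inverse that is a restricted power series.
\end{proof}

Taking $S=R$, we obtain a bijection between $B(R)$ and the set of pairs $(x,\iota)$ of the following kind: $x\in X(k)$, and $\iota:\Lambda_R\ra\bD_x$ is a tensor preserving isomorphism carrying $\Lambda^1$ mod $p$ to the Hodge filtration. So the group
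$${\mathcal K}=\{a\in G(R);\ a\bmod p\in P(k)\}$$
acts on $B(R)$ by $(x,\iota)\cdot a=(x,\iota a)$, extending the action of $P(R)$. We have $b(e\cdot a)=a^{-1}b(e)\phi(a)$. Therefore
\begin{equation}\label{star}
u(e\cdot a)=u(e)*a,\qquad\text{where}\quad z*a:=a^{-1}z\,\phi\big(\mu(p)a\mu(p)^{-1}\big).
\end{equation}

\subsection{Proof of assertion 1 of Theorem \ref{main}}\label{smooth}
On $J^1(B)$ the morphism $\phi:J^1(B)\ra\widehat B$ lifts the Frobenius of the projection. So the crystalline Frobenius is a horizontal map $\phi^*H\ra H$ there. Its matrix $b$ in the universal frame has entries in $\cO^1(B)$, and its value at $j^1(e)$ is $b(e)$.

Let $e\in B(R)$ lie over $x$. The Hodge filtration mod $p$ is the kernel of $\Phi$ mod $p$, so $p^{-1}\Phi(\Fil^1+p\bD_x)=\bD_x$. This says that $u(e)\in GL(\Lambda_R)$, and hence $u(e)\in G(R)$. Every $k$-point of $J^1(B)$ is the reduction of some $j^1(e)$. So $u=b\beta^{-1}$ is integral and invertible on $J^1(B)$, and by Lemma \ref{identity} it is a morphism $J^1(B)\ra\widehat G$. It is Hecke invariant because quasi-isogenies commute with $\Phi$.

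Given $z\in G(R)$, apply (S2) to $b=z\beta$ to get a pair $(x,\iota)$. The kernel of $z\beta\phi$ mod $p$ is $\Lambda^1$ mod $p$, so this pair is a point $e\in B(R)$, and $u(e)=z$. Thus $u$ is surjective.

From now on write
$$h:Y=J^r(B)\ra Z=J^{r-1}(G)$$
for the prolongation of $u$. It is surjective because $u$ is. Horizontality of $\Phi$ means $db=b\,\phi^*\alpha-\alpha b$. Let $\vartheta$ be the right invariant Maurer--Cartan form of $G$. Then
$$u^*\vartheta=db\cdot b^{-1}=-\alpha^{(0)}+{\mathsf A}\alpha^{(1)},\qquad{\mathsf A}:=p\Ad(b)=\Ad(u)\circ p\Ad(\beta).$$
The endomorphism ${\mathsf A}$ is integral, since $\mu$ has weights $\geq-1$ on $\fg$. It is invertible after inverting $p$. Applying $p^{-i}\phi^{i*}$ gives
\begin{equation}\label{key}
h^*\vartheta^{(i)}=-\alpha^{(i)}+\phi^i({\mathsf A})\,\alpha^{(i+1)},\qquad0\leq i\leq r-1.
\end{equation}
By Lemma \ref{forms} the components of the $\vartheta^{(i)}$ form a basis of $\Omega^1_Z$. By (S1), Lemma \ref{forms} and \eqref{key}, their pull-backs together with the components of $\alpha^{(r)}$ form a basis of $\Omega^1_Y$. Hence $h$ is smooth. \qed

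\begin{remark}\label{vertical}
By \eqref{key}, for each $y\in Y(R)$ the form $\alpha^{(0)}$ is an isomorphism from $\ker(dh_y)\otimes K$ onto $\fg_K$.
\end{remark}

\section{Descent of Hecke invariant $\delta$-maps}

\subsection{Components of the fibers}

\begin{lemma}\label{Lang}
There is a non-empty open set $G^\circ\subset G_k$ with the following property. Let $z,z'\in G(R)$ satisfy $z\equiv z'$ mod $p^r$, and suppose $z$ reduces into $G^\circ$. Then $z'=z*a$ for some $a\in P(p^rR)\,G(p^{r+1}R)$.
\end{lemma}

\begin{proof}
For $\overline z\in G(k)$ consider the endomorphism of the vector group $\fg_k$ given by
$$\ell_{\overline z}(\xi_{-1}+\xi_0+\xi_1)=-(\xi_0+\xi_1)+\Ad(\overline z)\,\phi(\xi_{-1}+\xi_0).$$
Let $G^\circ$ be the locus where its kernel is finite. This locus is open, by semicontinuity of the dimension of the fibers of a group scheme. On it $\ell_{\overline z}$ is surjective.

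We check that $1\in G^\circ$. The Borel subalgebra and the sum of the negative root spaces are complementary, graded and $\phi$-stable, so $\ell_1$ preserves both. On the first, $\ell_1$ is $-{\rm id}$ plus a $\phi$-linear map. On the second, it is $\phi$ plus a linear map. Both restrictions have finite kernel.

Let $N^-$ be the unipotent subgroup with Lie algebra $\fg_{-1}$. Let $n\geq1$ and $\xi\in\fg$. Choose $a_n=q_nv_n$ with $q_n\in P(p^nR)$ and $v_n\in N^-(p^{n+1}R)$ such that
$$q_n\equiv1+p^n(\xi_0+\xi_1)\bmod p^{n+1},\qquad v_n\equiv1+p^{n+1}\xi_{-1}\bmod p^{n+2}.$$
Then $\mu(p)a_n\mu(p)^{-1}\equiv1+p^n(\xi_{-1}+\xi_0)$ mod $p^{n+1}$. Hence
$$z*a_n\equiv\big(1+p^n\ell_{\overline z}(\xi)\big)z\bmod p^{n+1}.$$
So we can correct $z$ towards $z'$ successively by $a_r,a_{r+1},\dots$. The product $a=a_ra_{r+1}\cdots$ converges and has the required form.
\end{proof}

Let $\Sigma\subset Z(k)=G(R/p^r)$ be the set of classes of those $u(e)$ for which $e$ has $\mu$-ordinary reduction and $u(e)$ reduces into $G^\circ$. The map $h$ is open and $Z_k$ is irreducible. So by (S2), $\Sigma$ is a dense open subset.

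\begin{proposition}\label{components}
For $\overline z\in\Sigma$, every Hecke invariant locally constant function on the fiber $Y_{\overline z}$ is constant. The same is true of such functions on $Y_k$.
\end{proposition}

\begin{proof}
Lift $\overline z$ to $z\in G(R)$ with $b=z\beta$ $\mu$-ordinary. The description of $B(R)$ by pairs $(x,\iota)$ and Dieudonn\'e theory give a Hecke equivariant identification
$$u^{-1}(z)=\Ig^b(k).$$
Reduction mod $p^{r+1}$ maps this set to $Y_{\overline z}(k)$. By (S4), the first assertion follows from two claims.

\emph{Claim 1. This map comes from a morphism $\Ig^b\ra Y_{\overline z}$.}
Let ${\rm Spec}\,S\subset\Ig^b$ be an affine open set; the ring $S$ is perfect. Evaluating Dieudonn\'e crystals on $W(S)$ gives a tensor preserving isomorphism $\iota$ from $\Lambda\otimes W(S)$ to the Dieudonn\'e module of $A_S$, and $\iota$ carries $b\phi$ to $\Phi$. Its reduction mod $p$ matches the kernels of the two Frobenius maps, so it is a point of $B(S)$. By smoothness this point lifts to some $e_0\in\widehat B(W(S))$. Then $\iota=e_0a$ with $a\in G(pW(S))$. By Lemma \ref{transport} there is a unique $e\equiv e_0$ mod $p$ with $\tau(e)=a$. Since $W(S)$ is a $\delta$-ring, $e$ has a jet in $Y(W(S))$. The reduction of this jet mod $p$ is the required morphism on ${\rm Spec}\,S$.

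\emph{Claim 2. The image meets every connected component of $Y_{\overline z}$.}
A $k$-point of $Y_{\overline z}$ is the class mod $p^{r+1}$ of some $e\in B(R)$ with $u(e)\equiv z$ mod $p^r$. By Lemma \ref{Lang} and \eqref{star} there are $q\in P(p^rR)$ and $a\in G(p^{r+1}R)$ with $u(e\cdot qa)=z$. By Lemma \ref{transport}, $e\cdot qa\equiv eq$ mod $p^{r+1}$. The kernel of $J^r(P)_k\ra J^{r-1}(P)_k$ is a connected algebraic group, with $k$-points $P(p^rR)/P(p^{r+1}R)$. It acts on $Y_k$, and by \eqref{star} it preserves $Y_{\overline z}(k)$. So $e$ and $e\cdot qa$ give points of the same component.

Finally, the finitely many components of $Y_k$ have dense open images in $Z_k$. So a single fiber $Y_{\overline z}$ with $\overline z\in\Sigma$ meets all of them. This proves the second assertion.
\end{proof}

\subsection{Vertical derivatives}
Let $f:Y\ra\widehat W$ define a Hecke invariant $\delta$-map. By Lemma \ref{identity}, the pull-backs of $f$ and $h$ to the tower of jet spaces are invariant under $G(\Af)$ as morphisms. The transition maps in this tower are finite \'etale.

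\begin{proposition}\label{derivative}
The relative differential $f^*\Omega^1_W\ra\Omega^1_{Y/Z}$ is zero.
\end{proposition}

\begin{proof}
Take $e_0\in B(R)$ over a basic point $x$. Use $e_0$ to identify $\bD_x$ with $\Lambda_R$, and put $b=b(e_0)$. Fix $a\in G(pR)$. For $\gamma\in I(\bQ)\cap G(pR)$, the frames $e_0\cdot\gamma a$ and $e_0\cdot a$ are Hecke equivalent by (S3). The closure of this group of $\gamma$'s is open in $J_b$, and $\delta$-maps are continuous. Hence, for all $\gamma\in J_b$ close to $1$,
\begin{equation}\label{constant}
f(e_0\cdot\gamma a)=f(e_0\cdot a),\qquad u(e_0\cdot\gamma a)=u(e_0\cdot a).
\end{equation}

Let $\xi\in{\rm Lie}\,J_b$ be small, and consider the curve
$$\epsilon\mapsto j^r\big(e_0\cdot\exp(\epsilon\xi)a\big),\qquad\epsilon\in\bZ_p,$$
through $y=j^r(e_0\cdot a)$. It is given by convergent power series in $\epsilon$, by Lemma \ref{transport} and because $\phi(\epsilon)=\epsilon$. By \eqref{constant} its tangent vector at $\epsilon=0$ is killed by $dh$ and by $df$. By Lemma \ref{transport} the value of $\alpha^{(0)}$ on this vector is $a^{-1}\xi a$.

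These values span $\fg_K$, by (S3). By Remark \ref{vertical} the tangent vectors therefore span $\ker(dh_y)\otimes K$. So the relative differential vanishes at $y$.

This holds for every $a\in G(pR)$. By Lemma \ref{identity} the relative differential vanishes on a whole connected component of $Y$. The union of the components on which it vanishes is Hecke stable. By Proposition \ref{components} this union is $Y$.
\end{proof}

\subsection{Proof of assertion 2 of Theorem \ref{main}}
Let $z\in Z(R)$ reduce to $\overline z\in\Sigma$. The fiber $Y_z$ is smooth over $R$, and by Proposition \ref{derivative} the restriction of $f$ to it has zero differential. As $K$ has characteristic zero, $f$ is constant on the $R$-points of $Y_z$ with any given reduction. By Lemma \ref{identity} it is then constant on each connected component of $Y_z$.

So $f$ defines a locally constant function on $Y_{\overline z}$ with values in $W(R)$. This function is Hecke invariant, because the Hecke correspondences preserve $h$ and $f$. By Proposition \ref{components} it is constant. Lemma \ref{descent} now shows that $f$ factors uniquely through $Z=J^{r-1}(G)$. \qed

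\section{Applications to $\delta$-modular forms}

\subsection{Proof of Theorem \ref{weights}}
We have $b_i(eq)=q^{-1}b_i(e)\phi^i(q)$. So for an invariant section $F$, the function $F(1,b_1,\dots,b_r)$ lies in $I^r(\rho)$. By Lemma \ref{identity} and the surjectivity of $u$,
\begin{equation}\label{dense}
\{(b_1(e),\dots,b_r(e));\ e\in B(R)\}\ \text{ is Zariski dense in }G_K^r.
\end{equation}
Hence the rule is injective.

Conversely let $f\in I^r(\rho)$. By Theorem \ref{main}, $f=\overline f\circ u$ with $\overline f\in\cO^{r-1}(G)\otimes E$. By \eqref{star} and the surjectivity of $u$,
\begin{equation}\label{equiv}
\overline f(z*q)=\rho(q,\dots,\phi^r(q))^{-1}\overline f(z),\qquad z\in G(R),\ q\in P(R).
\end{equation}
Near $z=1$ write $\overline f(z)=F_0(z,\phi z,\dots,\phi^{r-1}z)$, with $F_0$ an analytic germ on $G_K^r$. Put $\beta_i=\beta\phi(\beta)\cdots\phi^{i-1}(\beta)\in T(K)$. For $y=(y_0,\dots,y_r)$ near $y^\circ=(1,\beta_1,\dots,\beta_r)$ define
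$$F(y)=F_0(z_0,\dots,z_{r-1}),\qquad z_i=y_i^{-1}y_{i+1}\phi^i(\beta)^{-1}.$$
This germ is invariant under diagonal left translations near $1$. We have $f=F(1,b_1,\dots,b_r)$ wherever $u$ is near $1$. Apply Lemma \ref{identity} on $G\times P$ to the identity \eqref{equiv}. It gives $F(yq)=\rho(q)^{-1}F(y)$ for all $q\in\prod P_i$ near $1$. It remains to show that $F$ extends to a regular map on $G_K^{r+1}$.

Let $N_i^-=\phi^i(N^-)_K$. On the affine space $\prod N_i^-$ consider the germ $F_1(v)=F(vy^\circ)$. The torus $T$ lies in every $P_i$ and commutes with $y^\circ$. So for $s\in T$ near $1$,
$$F_1(svs^{-1})=\rho(s,\dots,s)F_1(v).$$
Let $s$ run through a strictly dominant cocharacter. All the $P_i$ contain the same Borel subgroup, so the weights of this cocharacter on $\prod N_i^-$ are all strictly negative. Only finitely many weights occur in $E$. Hence only finitely many monomials occur in $F_1$, and $F_1$ is a polynomial.

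Thus $F$ extends, by equivariance, to a regular map on the open set $\prod N_i^-P_i$. As a rational map on $G_K^{r+1}$ it is killed by $\fg$, so it is invariant under the connected group $G$. Any point of $G_K^{r+1}$ is moved into $\prod N_i^-P_i$ by a general element of $G$. So $F$ is regular everywhere.

Finally, $f$ and $F(1,b_1,\dots,b_r)$ come from $\delta$-functions on $G$ that agree near $1$. Since $Z$ is connected, they are equal by Lemma \ref{identity}. \qed

\subsection{Proof of Theorem \ref{Siegel}}
Here a frame $e$ is a symplectic similitude. Let $m(e)$ be its multiplier with respect to $\theta$, and let $\omega(e)$ be its first $g$ vectors. Let $\nu$ be the similitude character of $G$. For $y\in G$ let $[y]$ be the $2g\times g$ matrix formed by the first $g$ columns of $y$. Then
\begin{equation}\label{gram}
f^{ij}=m\cdot[b_i]^\top J\,[b_j],
\end{equation}
where $J$ is the matrix of the symplectic form.

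1) Pull-back by an isogeny with $v^*\theta_2=c\,\theta_1$ multiplies $m$ by $c$. So the rule
$$f\mapsto m(e)^{-gn/2}f(A,\theta,\omega(e))$$
identifies $I^r_g(w)\otimes K$ with $I^r(\rho)$, where
$$\rho(q_0,\dots,q_r)^{-1}=\nu(q_0)^{-gn/2}\prod_i\det(q_i|\Lambda^1)^{n_i}.$$
By Theorem \ref{weights} this space consists of the functions $\nu(y_0)^{-gn/2}F'([y_0],\dots,[y_r])$, where $F'$ is a section of $\cO(n_0,\dots,n_r)$ on $LG^{r+1}$ on which $G$ acts by $\nu^{gn/2}$. Scalars act in this way automatically. So the condition is that $F'$ be $Sp_{2g}$-invariant, which proves 1). Explicitly,
\begin{equation}\label{explicit}
f(A,\theta,\omega)=F'(\omega,\Phi\omega,\dots,\Phi^r\omega),
\end{equation}
computed in any symplectic basis.

2) The space $V_m$ is irreducible, so it is spanned by polynomials of degree $m$ in the Pl\"ucker coordinates. By complete reducibility, $F'$ lifts to an $Sp_{2g}$-invariant polynomial on $(r+1)$-tuples of $2g\times g$ matrices, of weight $\prod\det^{n_i}$ under $GL_g^{r+1}$. By the first fundamental theorem for $Sp_{2g}$, this is a polynomial in the pairings of the columns. By complete reducibility again, the latter polynomial can be taken to have the same weight.

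By the first fundamental theorem for $SL_g$, the form $f$ is then a linear combination of complete contractions of copies of the $f^{ij}$ with $n$ volume forms, of which $n_i$ belong to the $i$-th factor. Since $f^{ii}=0$, a non-zero contraction is described up to sign by a $g$-regular multigraph on $\{1,\dots,n\}$ without loops. Let $m_{ab}$ be its edge multiplicities.

Take column vectors $\eta_1,\dots,\eta_n$, each consisting of $g$ anticommuting variables. The Pfaffian in the theorem is the coefficient of the product of all these variables in
$$\prod_{a<b}\exp\big(x_{ab}\,\eta_a^\top f^{i_ai_b}\eta_b\big).$$
Its coefficient of $\prod x_{ab}^{m_{ab}}$ is therefore a non-zero multiple of the given contraction. So the Pfaffians span.

Scaling $\omega$ by $\bZ_p^\times$ shows that the ideal of relations among the entries of the $f^{ij}$ is homogeneous. By \eqref{dense} and \eqref{gram}, it is the ideal of the set of Gram matrices of $r+1$ bases of Lagrangians. Every isotropic $g$-tuple is a limit of such bases. So the Zariski closure of this set consists of all the skew matrices described in the theorem.

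3) By \eqref{explicit} the algebra is ${\mathcal C}^{Sp_{2g}}$, where ${\mathcal C}=\bigoplus V_{n_0}\otimes\dots\otimes V_{n_r}$ is the Cox ring of $LG^{r+1}$. The summands with $gn$ odd have no invariants, because of $-1\in Sp_{2g}$. The ring ${\mathcal C}$ is finitely generated and factorial, of dimension $(r+1)(g(g+1)/2+1)$.

The group $Sp_{2g}$ is connected and semisimple. So the ring of invariants is finitely generated and factorial, and its fraction field is the field of invariant rational functions. Three general Lagrangians have stabilizer $O_g$. Each further Lagrangian amounts to a further general quadratic form. So four general Lagrangians have finite stabilizer, and five have stabilizer $\{\pm1\}$. The dimension formula follows. \qed

\subsection{Proof of Theorem \ref{separation}}
By the Hilbert--Mumford criterion, a tuple $(L_i)$ is stable for $\cO(n_0,\dots,n_r)$, with all $n_i>0$, if and only if
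\begin{equation}\label{HM}
\sum_in_i\big(2\dim(D\cap L_i)-\dim D\big)<0
\end{equation}
for all non-zero isotropic subspaces $D$ over $K^{\rm alg}$. A dimension count shows that, for a general tuple, the number of $L_i$ meeting any given $D$ non-trivially is bounded in terms of $g$. So for large $r$ a general tuple is stable for $\cO(1,\dots,1)$, with stabilizer $\{\pm1\}$.

It follows that $\delta$-stability holds wherever a certain non-zero regular function of $(b_1,\dots,b_r)$ does not vanish. This function cannot vanish on a ball, by Lemma \ref{identity} and because $h$ is smooth and $Z$ is connected. This proves the first assertion.

A quasi-isogeny as in 2) gives a similitude that matches $L_i(Q)$ with $L_i(Q')$ for all $i$. So 2) implies 1), by \eqref{explicit}.

Assume 1), and let $r$ be as in the definition of $\delta$-stability for $Q$. For $s\geq r$, the tuple $(L_i(Q))_{i\leq s}$ is stable for $\cO(N,\dots,N,1,\dots,1)$ by \eqref{HM}, where $N$ is large and occurs $r+1$ times. By Theorem \ref{Siegel} and 1), the tuple of $Q'$ is semistable and has the same image in the quotient. So the two tuples lie in one orbit.

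The element of $PGSp_{2g}(K^{\rm alg})$ that matches them is unique. Hence it is independent of $s$ and defined over $K$. By Hilbert's Theorem 90 it lifts to a similitude $\gamma$ over $K$.

The linear similitude $\Phi_{Q'}^{-1}\gamma\Phi_Q\gamma^{-1}$ fixes every $L_i(Q')$, so it is a scalar. Comparing valuations of determinants shows that this scalar is a unit. Every unit of $R$ has the form $\phi(a)/a$, so after rescaling $\gamma$ the scalar is $1$. Then $\gamma$ is an isomorphism of filtered isocrystals, and its multiplier is fixed by $\phi$. Dieudonn\'e theory and Grothendieck--Messing theory give 2). \qed

\section{Solutions in algebraically closed fields}

We now prove Theorem \ref{Cp}. The properties in assertion 1 are local on $B$. They are preserved by sums, products, $\phi$, and pull-back along morphisms \cite[\S2]{BM}. By Theorem \ref{weights} and \eqref{gram}, it is enough to prove them for the entries of $b$ and $b^{-1}$. For the Siegel forms we then pull back along local sections of $B$ over the bundle of bases $\omega$. The estimate below is Dwork's classical argument; cf.\ \cite{Katz}.

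\begin{proof}[Proof of assertion 1]
Let ${\rm Spf}\,S\subset\widehat B$ be an affine open set with \'etale coordinates $t$. Let $\phi_0$ be the Frobenius lift on $S$ with $\phi_0(t)=t^p$. Let $C$ be the matrix of $\Phi:\phi_0^*H\ra H$. Both $C$ and $pC^{-1}$ are integral.

Let $\cT(z)=\sum M_mz^m$, with coefficients over $S[1/p]$, be the Taylor series of the parallel transport $\tau$ from $t+z$ to $t$. Put $\cT^{\phi_0}(z)=\sum\phi_0(M_m)z^m$. Horizontality of $\Phi$ gives
\begin{align}
\cT(z)&=C(t)\,\cT^{\phi_0}\big((t+z)^p-t^p\big)\,C(t+z)^{-1},\label{Dwork}\\
b&=C(t)\,\cT^{\phi_0}\big(\phi(t)-t^p\big).\label{bformula}
\end{align}
For $s>0$ define $v_s(\sum M_mz^m)=\inf_m(v_p(M_m)+s|m|)$. We have $v_1(\cT)\geq0$, because $m!M_m$ is integral. If $s\leq1/p$ then $v_s((t+z)^p-t^p)\geq ps$, so \eqref{Dwork} gives $v_s(\cT)\geq v_{ps}(\cT)-1$. The same argument applies to $\cT^{-1}$. By induction,
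\begin{equation}\label{bound}
v_{p^{-j}}(\cT^{\pm1})\geq-j,\qquad j\geq0.
\end{equation}

Substitute $\phi(t)-t^p=\pi\delta_\pi t$ in \eqref{bformula}, and take the least $j$ with $p^j>e_\pi$. By \eqref{bound}, the matrices $p^{j+1}b^{\pm1}$ are given by integral restricted power series in $\delta_\pi t$. So the entries of $b^{\pm1}$, up to a factor $p$, are tempered and totally $\delta$-overconvergent.

At an $\OCp$-point, $\phi(t)-t^p$ has entries in the maximal ideal. By \eqref{bound}, the series \eqref{bformula} and its inverse converge locally uniformly on the set of such points. They give the continuous extensions.
\end{proof}

\begin{proof}[Proof of assertion 2]
Fix $e_0\in B(R)$ over $x$. By \eqref{bound}, $\tau$ converges at all $\OCp$-points with the same reduction as $e_0$. At these points
$$b(e)=\tau(e)^{-1}b(e_0)\,\phi(\tau(e)).$$
Indeed, both sides are analytic functions of $(t,\phi(t))$ on a product of open polydiscs. They agree at $R$-points, so Lemma \ref{identity} applies. Thus $b(e)$ is the matrix of $\Phi\otimes\phi$ on $\bD_x\otimes\Cp$ in the frame $e$. By \eqref{gram}, $f^{01}$ vanishes exactly when $\Fil^1$ is orthogonal to $(\Phi\otimes\phi)\Fil^1$. Both spaces are Lagrangian, so this happens exactly when they are equal.

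Let $g=1$ and let $x$ be supersingular. Choose a basis of $\bD_x$ with $\Phi v_1=v_2$ and $\Phi v_2=pv_1$. The stable lines are those spanned by $zv_1+v_2$ with
$$z\,\phi(z)=p.$$
Such a $z$ has valuation $1/2$, so there are no zeros over $R$.

One solution is $z_0=\zeta\sqrt p$, where $\zeta\in R$ is a root of unity with $\zeta^{p+1}=\sqrt p/\phi(\sqrt p)=\pm1$. Then $z_0\phi(a)/a$ is a solution for every $a\in\bQ_{p^2}^\times$, which gives uncountably many solutions in $K^{\rm alg}$. The period map from the supersingular disc to ${\mathbb P}^1$ is surjective on $K^{\rm alg}$-points \cite[\S23]{GH}. So each of these lines is the Hodge filtration of a point of the disc.
\end{proof}

\begin{remark}
Theorem \ref{main} depends on the presence of basic points, and its analogue for the ordinary locus is false. There the unit root subspace gives further invariants, such as the form $f^\partial$ of \cite{Barcau,BV}. We have not addressed the problems of \cite{BV} that concern the ordinary locus, or finite generation of the algebra in Theorem \ref{Siegel} over $R$.
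\end{remark}

\end{document}
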